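\documentclass[11pt,letterpaper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathbb{H}}

\begin{document}
\title[Sharp monotonicity of the orthogonal speed]{Sharp monotonicity of the orthogonal speed for iterates and semigroups of holomorphic self-maps of the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider holomorphic self-maps of the unit disk without interior fixed points. Betsakos and Karamanlis proved that a continuous semigroup of such maps has strictly increasing orthogonal speed. We prove that the iterates of every such map, univalent or not, have eventually strictly increasing orthogonal speed, and that the word ``eventually'' can be dropped if the first step is shorter than an absolute constant. We also find the sharp form of this monotonicity. For instance, in the right half-plane, $\kappa x^2+y^2$ eventually increases along all orbits if and only if $\kappa\geq 2/3$. Finally, for two semigroups with nested Koenigs domains, we show that the difference of the orthogonal speeds has a limit, and we compute it. This replaces the known lower bound $-\log 2$ by the optimal bound $0$.
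\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A holomorphic self-map $f$ of the unit disk $\D$ is called {\it non-elliptic} if it fixes no point of $\D$. Its iterates $f^n$ then converge to a point $\tau\in\partial\D$, the {\it Denjoy-Wolff point} of $f$. A {\it non-elliptic semigroup} is a family $(\phi_t)_{t\geq0}$ of holomorphic self-maps of $\D$, continuous in $t$, such that $\phi_0$ is the identity, $\phi_{t+s}=\phi_t\circ\phi_s$, and $\phi_t$ is non-elliptic for $t>0$. These maps share their Denjoy-Wolff point. They are linearized by the {\it Koenigs function}, the conformal map $h$ of $\D$ determined by
\[
h(0)=0,\qquad h\circ\phi_t=h+t,\quad t\geq0,
\]
and $\Omega=h(\D)$ is the {\it Koenigs domain}. Our general references are \cite{Aba} and \cite{BCD}. The members of a semigroup are rather special self-maps; in particular, they are univalent.

\medskip

Let $\rho_{\D}$ be the hyperbolic distance induced by the metric $|dz|/(1-|z|^2)$, and let $\pi_\gamma$ be the nearest point projection onto a hyperbolic geodesic $\gamma$. Bracci \cite{Bra} defined the {\it orthogonal speed} of a non-elliptic semigroup by
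\begin{equation}\label{speed}
v^o(t)=\rho_{\D}\big(0,\pi_{(-\tau,\tau)}(\phi_t(0))\big),\qquad t\geq0.
\end{equation}
With $f^n$ in place of $\phi_t$, the same formula defines the orthogonal speed $v^o(n)$, $n=0,1,2,\dots$, of a non-elliptic self-map. Answering questions from \cite{Bra} and \cite{BCK}, Betsakos and Karamanlis proved the following two results by harmonic measure methods.

\medskip

{\bf Theorem A} (\cite[Theorem 1.1]{BK}). {\it Every non-elliptic semigroup has strictly increasing orthogonal speed.}

{\bf Theorem B} (\cite[Theorem 1.4]{BK}). {\it If two non-elliptic semigroups have Koenigs domains $\Omega\subset\widetilde\Omega$, then their orthogonal speeds satisfy}
\[
\liminf_{t\to\infty}\,[v^o(t)-\widetilde v^o(t)]\geq-\log2.
\]

\medskip

The first question we address is whether Theorem A needs a semigroup at all. Christodoulou and Zarvalis \cite{CZ} proved that $v^o(n)$ is eventually strictly increasing when $f$ is {\it hyperbolic}, that is, when the angular derivative $f'(\tau)$ is less than $1$. They allow projections onto arbitrary curves landing at $\tau$ with a non-tangential slope, and they show that in this generality the result fails for {\it parabolic} maps ($f'(\tau)=1$). We prove that for geodesics no assumption on $f$ is needed.

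\begin{theorem}\label{Th1}
Let $f$ be a non-elliptic self-map of $\D$ with Denjoy-Wolff point $\tau$.\\
{\rm (a)} The sequence $v^o(n)$ is eventually strictly increasing. More generally, so is $\rho_{\D}(z_0,\pi_\gamma(f^n(z)))$, for every $z\in\D$, every geodesic $\gamma$ ending at $\tau$, and every $z_0\in\gamma$. Moreover, $|f^n(z)-\tau|$ is eventually strictly decreasing for every $z\in\D$.\\
{\rm (b)} There is an absolute constant $\varepsilon_0>0$ such that, if $\rho_{\D}(0,f(0))\leq\varepsilon_0$, then $v^o(n+1)>v^o(n)$ for all $n\geq0$.
\end{theorem}

Part (b), applied to $f=\phi_s$ for all small $s>0$, gives Theorem A. It is false without a restriction on the first step (see Section \ref{S3}); we do not determine the best value of $\varepsilon_0$. The difficult case of (a) is that of {\it zero hyperbolic step}, where $\rho_{\D}(f^n(z),f^{n+1}(z))\to0$ and the orbits may oscillate between the two tangential directions at $\tau$.

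\medskip

The second question is whether the orthogonal speed is the right monotone quantity. The map $z\mapsto(\tau+z)/(\tau-z)$ takes $\D$ onto the right half-plane $\Ha$ and $\tau$ to $\infty$. Theorem \ref{Th1} then says that orbits cross the semicircles $|w|=\mathrm{const}$ outwards. It turns out that the extremal curves are not semicircles, but dilates of the {\it quadratrix} $y=x\cot x$. Define
\begin{equation}\label{defQ}
Q(re^{i\theta})=\frac{r\cos\theta}{\pi/2-|\theta|},\qquad r>0,\quad |\theta|<\frac\pi2,
\end{equation}
and extend $Q$ continuously by $Q(iy)=|y|$. In $\Ha$, the level set $\{Q=1\}$ consists of the arcs $y=\pm x\cot x$, $0<x\leq\pi/2$. All non-elliptic self-maps and semigroups of $\Ha$ below are understood to have Denjoy-Wolff point $\infty$.

\begin{theorem}\label{Th2}
Let $F$ be a non-elliptic self-map of $\Ha$, let $w_0\in\Ha$, and let $w_n=F^n(w_0)$.\\
{\rm (a)} The sequence $Q(w_n)$ is eventually strictly increasing.\\
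{\rm (b)} If $\rho_{\Ha}(w_0,w_1)\leq\varepsilon_0$, then $Q(w_n-w_0)$, $n\geq0$, is strictly increasing.\\
{\rm (c)} For every non-elliptic semigroup $(\psi_t)$ in $\Ha$, the function $Q(\psi_t(w_0)-w_0)$ is strictly increasing on $[0,+\infty)$.
\end{theorem}

The next theorem shows that Theorem \ref{Th2} is optimal: it accounts for every symmetric norm that is monotone along all orbits.

\begin{theorem}\label{Th3}
Let $N$ be a norm on the real vector space $\C$ with $N(\bar w)=N(w)$. The following are equivalent.\\
{\rm (i)} $N(F^n(w))$ is eventually nondecreasing, for every non-elliptic self-map $F$ of $\Ha$ and every $w\in\Ha$.\\
{\rm (ii)} $N(\psi_t(w)-w)$ is nondecreasing on $[0,+\infty)$, for every non-elliptic semigroup $(\psi_t)$ in $\Ha$ and every $w\in\Ha$.\\
{\rm (iii)} $N(\xi+i\xi\cot\xi)$ is a nondecreasing function of $\xi\in(0,\pi/2]$.\\
When these conditions hold, the monotonicity in {\rm (i)} and {\rm (ii)} is strict. They hold for $N(x+iy)=\sqrt{\kappa x^2+y^2}$ if and only if $\kappa\geq2/3$.
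\end{theorem}

The case $\kappa=1$ of (ii) says that an orbit of a semigroup in $\Ha$ moves away, in the Euclidean sense, from each of its earlier positions. This already implies Theorem A.

\medskip

Our last result turns Theorem B into an identity. For a holomorphic self-map $\Phi$ of $\D$ we write
\[
|\Phi'(\tau)|=\liminf_{z\to\tau}\frac{1-|\Phi(z)|}{1-|z|}\in(0,+\infty].
\]
When finite, this is the modulus of the angular derivative.

\begin{theorem}\label{Th4}
Let $(\phi_t)$ and $(\widetilde\phi_t)$ be non-elliptic semigroups in $\D$ with Koenigs functions $h,\widetilde h$ and Koenigs domains $\Omega\subset\widetilde\Omega$. If $\tau$ is the Denjoy-Wolff point of $(\phi_t)$, then
\[
\lim_{t\to\infty}\,[v^o(t)-\widetilde v^o(t)]=\frac12\log\big|(\widetilde h^{-1}\circ h)'(\tau)\big|\in[0,+\infty].
\]
The limit is $0$ if and only if $\Omega=\widetilde\Omega$.
\end{theorem}

In Section \ref{S7} we prove this for arbitrary holomorphic semiconjugacies, in both continuous and discrete time.

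\medskip

Section \ref{S3} contains the examples. Section \ref{S4} proves a sharp inequality for semigroups by means of the Herglotz formula, the classical tool for functions whose derivative has positive real part (see \cite{Mac}). In Sections \ref{S5} and \ref{S6} we compare $F$ with the semigroup generated by the vector field $F(w)-w$. Using $\int dw/(F(w)-w)$ as an approximate Koenigs function is an old idea in the local theory of parabolic fixed points. What we need, and prove, is that its imaginary part is bounded along every orbit with small steps, without any regularity of $F$ at $\infty$. Different ways of attaching a semigroup to a self-map were introduced in \cite{BR} and \cite{CZ2}.

\section{Preliminaries}\label{S2}

\subsection{Self-maps and semigroups in the half-plane}
We write $w=x+iy$, and $w_n=x_n+iy_n$ for the points of an orbit. The hyperbolic distance in $\Ha$ satisfies
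\begin{equation}\label{sinh}
2\sinh\rho_{\Ha}(w,w')=\frac{|w-w'|}{\sqrt{\Re w\,\Re w'}}.
\end{equation}
The geodesics ending at $\infty$ are the half-lines $\{\Im w=b\}$, and the projection of $w$ onto such a half-line is $|w-ib|+ib$.

By Wolff's lemma, the non-elliptic self-maps of $\Ha$ are the maps $F(w)=w+p(w)$, where $p$ is holomorphic, $\Re p\geq0$, and $p\not\equiv0$. By the Berkson-Porta theorem \cite{BP}, the non-elliptic semigroups in $\Ha$ are the flows of the equations $\dot w=p(w)$, for the same class of functions $p$. If $w(t)$ is the orbit of the point $1$, in either discrete or continuous time, then $\Re w(t)\geq1$, and therefore
\begin{equation}\label{vo}
v^o(t)=\tfrac12\log|w(t)|.
\end{equation}

If $\Re p$ vanishes somewhere, then $p$ is an imaginary constant and the orbits have the form $w_0+ibt$, $b\neq0$. The monotonicity assertions of Theorems \ref{Th1}--\ref{Th3} are then immediate, because $Q$ is strictly increasing in $|y|$ and $N(w_0+ibt)$ is a convex function of $t$ tending to $+\infty$. {\it In Sections \ref{S3}--\ref{S6} we therefore assume that $\Re p>0$}, so that $x$ is strictly increasing along orbits. In those sections $h$ denotes a primitive of $1/p$ in $\Ha$, and $u=\Im h$. Thus
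\begin{equation}\label{defm}
h'=u_y+iu_x=\frac1p,\qquad u_y>0,\qquad m:=\frac{\Im p}{\Re p}=-\frac{u_x}{u_y}.
\end{equation}
The function $u$ is constant on the orbits of the flow. The number $m(w)$ is the slope of the flow at $w$, and also the slope of the segment $[w,w+p(w)]$. Replacing $p(w)$ by $\overline{p(\bar w)}$ reflects all orbits in the real axis.

We use one classical fact from iteration theory: for every orbit of a non-elliptic self-map of $\Ha$, the limit
\begin{equation}\label{pom}
\omega=\lim_{n\to\infty}\frac{w_{n+1}-w_n}{x_n}\quad\hbox{exists in }\C.
\end{equation}
For parabolic maps this is due to Pommerenke \cite{Pom}. For hyperbolic maps it holds because $\arg w_n$ converges in $(-\pi/2,\pi/2)$, see \cite[Theorem 4.3.4]{Aba}, and hence $w_{n+1}/w_n\to F'(\infty)$.

\subsection{Functions with positive real part}
Every holomorphic $q:\Ha\to\Ha$ has a Herglotz representation
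\begin{equation}\label{herg}
q(w)=\lambda w+ib+\int_{\R}\Big(\frac1{w-is}-\frac{is}{1+s^2}\Big)\,d\sigma(s),
\end{equation}
where $\lambda\geq0$, $b\in\R$, and $\sigma$ is a positive measure with $\int(1+s^2)^{-1}d\sigma<\infty$. We have
\begin{equation}\label{herg2}
\frac{\Re q(w)}{x}=\lambda+\int_{\R}\frac{d\sigma(s)}{|w-is|^2},\qquad
\lambda=\inf_{w\in\Ha}\frac{\Re q(w)}{x}=\lim_{R\to+\infty}\frac{q(R)}{R}.
\end{equation}
If $q$ extends holomorphically across the imaginary axis, then $d\sigma=\pi^{-1}\Re q(is)\,ds$. The Schwarz-Pick lemma gives
\begin{equation}\label{SP}
x\,|q'(w)|\leq\Re q(w).
\end{equation}

\begin{lemma}\label{Lmin}
If $V$ is a positive harmonic function in $\D$ and $\Gamma\subset\D$ is a compact Jordan arc of diameter $d$, then $\min_\Gamma V\leq2\pi V(0)/d$.
\end{lemma}
\begin{proof}
We may assume that $0\notin\Gamma$. By a theorem of FitzGerald, Rodin, and Warschawski \cite{FRW}, the harmonic measure of $\Gamma$ at $0$ in $\D\setminus\Gamma$ is at least $\pi^{-1}\arcsin(d/2)\geq d/(2\pi)$. The maximum principle gives $V(0)\geq\frac d{2\pi}\min_\Gamma V$.
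\end{proof}

\subsection{The quadratrix}
For $w\in\Ha$ let $\beta(w)=\pi/2-\arg w\in(0,\pi)$, so that $\cot\beta(w)=y/x$. Set
\[
M(\xi)=-(\xi\cot\xi)'=\frac{\xi-\sin\xi\cos\xi}{\sin^2\xi},\quad 0<\xi<\pi,\qquad \mu(w)=M(\beta(w)).
\]
The function $M$ is positive, and $M'(\xi)=2(\sin\xi-\xi\cos\xi)/\sin^3\xi>0$. Hence $\mu(w)$ is a positive, strictly decreasing function of $y/x$, and $\mu(w)\leq\pi/2$ when $y\geq0$.

Let $Q_+(w)=x/\beta(w)$. Then $Q(w)=\max\{Q_+(w),Q_+(\bar w)\}$, and $Q=Q_+$ when $y\geq0$. Since $x\beta_x=\sin\beta\cos\beta$ and $x\beta_y=-\sin^2\beta$, for every $k\in\R$ we have
\begin{equation}\label{dQ}
\frac{\partial Q_+}{\partial x}+k\,\frac{\partial Q_+}{\partial y}=\frac{\sin^2\beta}{\beta^2}\,(k+\mu).
\end{equation}

\begin{lemma}\label{LQ}
Let $w,w'\in\Ha$ with $\Re w<\Re w'$.\\
{\rm (a)} If $\Im w\geq0$ and the slope of $[w,w']$ is greater than $-\mu(w)$, then $Q(w)<Q(w')$.\\
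{\rm (b)} If $Q(w)<Q(w')$ and $N$ is a norm as in Theorem \ref{Th3} satisfying {\rm (iii)}, then $N(w)<N(w')$.\\
{\rm (c)} The norm $\sqrt{\kappa x^2+y^2}$ satisfies {\rm (iii)} if and only if $\kappa\geq2/3$.
\end{lemma}
\begin{proof}
(a) Let $a=Q_+(w)$. The set $\{Q_+\leq a\}$ is given by $0<x<\pi a$, $y\leq x\cot(x/a)$. The function $x\cot(x/a)$ has derivative $-M(x/a)$, so it is concave, and its graph has slope $-\mu(w)$ at $w$. The point $w'$ lies strictly above the tangent at $w$. Hence $Q(w')\geq Q_+(w')>a=Q(w)$.

(b) We may assume that $\Im w,\Im w'\geq0$. Choose $c>1$ such that $\Re(cw)<\Re w'$ and $Q(cw)<a:=Q(w')$. The arc $a(\xi+i\xi\cot\xi)$, $0<\xi\leq\pi/2$, passes first through a point $w''$ vertically above $cw$, and then through $w'$. Since $N(x+iy)$ is even and convex in $y$, we get $N(w)<N(cw)\leq N(w'')\leq N(w')$.

(c) The derivative of $\kappa\xi^2+\xi^2\cot^2\xi$ is $2\xi(\kappa-M(\xi)\cot\xi)$, and $M(\xi)\cot\xi\to2/3$ as $\xi\to0$. So $\kappa\geq2/3$ is necessary. It is sufficient because the function
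\[
\big(\tfrac23-M(\xi)\cot\xi\big)\sin^3\xi=\sin\xi-\tfrac13\sin^3\xi-\xi\cos\xi
\]
vanishes at $0$ and has the positive derivative $(\xi-\sin\xi\cos\xi)\sin\xi$.
\end{proof}

\section{Two examples on the limits of monotonicity}\label{S3}

The first example shows that the word ``eventually'' cannot be removed from Theorem \ref{Th1}(a). For the non-elliptic self-map $F(w)=w+52/(w-5i)$ of $\Ha$,
\[
F(1)=3+10i,\qquad F^2(1)=\frac{129+40i}{17}.
\]
Thus $|F^2(1)|<8<|F(1)|$, and $v^o(2)<v^o(1)$ by \eqref{vo}.

The second example is a semigroup with an orbit that approximates a quadratrix on infinitely many scales. Alternating sides on widely separated scales is a device familiar from the slope problem; see \cite{Bet} and \cite{CDG}.

\begin{lemma}\label{Lex}
There are a non-elliptic semigroup $(\psi_t)$ in $\Ha$ and a sequence $L_j\to+\infty$ with the following property. For each $\xi\in(0,\pi)$ there are integers $n_j(\xi)$, nondecreasing in $\xi$ and tending to $+\infty$ with $j$, such that
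\[
\lim_{j\to\infty}\frac{\psi_{n_j(\xi)}(1)}{L_j}=\xi+i\xi\cot\xi.
\]
\end{lemma}
\begin{proof}
Let $a_k=k!$, $k\geq1$, and
\[
u(w)=\sum_{k\ \mathrm{even}}a_k\,\beta(\bar w+ia_k^2)-\sum_{k\ \mathrm{odd}}a_k\,\beta(w+ia_k^2).
\]
Locally uniformly in $\Ha$,
\begin{equation}\label{basym}
\beta(w+iR)=x/R+O(R^{-2}),\qquad R\to+\infty.
\end{equation}
Hence both series converge locally uniformly, $u$ is harmonic, and $u_y>0$. Let $h$ be holomorphic with $\Im h=u$, and let $(\psi_t)$ be the flow of $p=1/h'$.

As $y\to+\infty$ with $x$ in a compact subset of $(0,+\infty)$, the $k$-th term of the first series tends uniformly to $\pi a_k$, while the second series stays bounded. So $u\to+\infty$. In the same way, $u\to-\infty$ as $y\to-\infty$. Since $\psi_t(1)\to\infty$ and $u(\psi_t(1))=u(1)$, it follows that $\Re\psi_t(1)$ increases to $+\infty$.

We let $j$ run through the odd integers, and set $L_j=a_ja_{j+1}$ and $u_j(\zeta)=u(L_j\zeta)/a_j$. For $\zeta$ in a compact subset of $\Ha$, the terms of $u_j$ with $k<j$ contribute $O(\sum_{k<j}a_k/a_j)=o(1)$. By \eqref{basym}, those with $k\geq j+2$ contribute $O(\sum_{k\geq j+2}a_{j+1}/a_k)=o(1)$. The two remaining terms are
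\[
(j+1)\,\beta\big(\bar\zeta+i(j+1)\big)-\beta\Big(\zeta+\frac i{j+1}\Big).
\]
Therefore $u_j\to u_\infty$ locally uniformly, where $u_\infty(\zeta)=\Re\zeta-\beta(\zeta)$.

Put $\zeta_j(t)=\psi_t(1)/L_j$, and let $t_j$ be the first time at which $\Re\zeta_j\geq\xi$. Then $t_j\to+\infty$, $\Re\zeta_j(t_j)=\xi$ for large $j$, and $u_j(\zeta_j(t_j))=u(1)/a_j\to0$. On the line $\Re\zeta=\xi$, the functions $u_j$ and $u_\infty$ are strictly increasing, and $u_\infty$ vanishes at $\zeta^*=\xi+i\xi\cot\xi$. Hence $\zeta_j(t_j)\to\zeta^*$. Finally,
\[
|\zeta_j'(t)|=\frac1{a_j|\nabla u_j(\zeta_j(t))|}
\]
and $\nabla u_j\to\nabla u_\infty\neq0$, so $\zeta_j$ has speed $O(1/a_j)$ while it is in a fixed neighborhood of $\zeta^*$. We may therefore take $n_j(\xi)=\lceil t_j\rceil$.
\end{proof}

This semigroup also sharpens \cite[Theorem 1.2]{BK}, according to which the total speed $v(t)=\rho_{\Ha}(1,\psi_t(1))$ need not be eventually increasing. Indeed, \eqref{sinh} gives
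\[
\lim_{j\to\infty}\big[v(n_j(\xi))-v(n_j(\pi/2))\big]=\frac12\log\frac{2\xi}{\pi\sin^2\xi}.
\]
Letting $\xi\to0$, we see that $v$ drops by arbitrarily large amounts.

\section{The displacement of a semigroup is strictly increasing}\label{S4}

The following inequality is the source of all our monotonicity results. We use the notation \eqref{defm}. The term $G$ is not needed for semigroups, but it will absorb the errors in the discrete case.

\begin{lemma}\label{Lkey}
Let $w_*\in\Ha$ and $w=w_*+X+iY$, where $X>0$ and $Y\in\R$. Set
\[
G=u\big(w_*+i\max\{Y+2X,0\}\big)-u(w_*)\geq0.
\]
Then
\begin{equation}\label{key}
X\,u_y(w)\,\big[m(w)+\mu(w-w_*)\big]>u(w_*)-u(w)+c_0G,
\end{equation}
where $c_0=\frac1\pi\big(\arctan\frac12-\frac25\big)>0$.
\end{lemma}
\begin{proof}
Let $W=X+iY$ and consider the real linear functional
\[
\Lambda(q)=\Im\int_{[0,W]}q(\zeta)\,d\zeta-X\,\Im q(W)+\mu(W)X\,\Re q(W).
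\]
For $q(\zeta)=h'(w_*+\zeta)$, the relations \eqref{defm} give
\[
\Lambda(q)=u(w)-u(w_*)+X\,u_y(w)\,[m(w)+\mu(W)],
\]
so we have to show that $\Lambda(q)>c_0G$. This function $q$ has the representation \eqref{herg} with $d\sigma=\pi^{-1}u_y(w_*+is)\,ds$. We may apply $\Lambda$ under the integral sign, because the integral over $[0,W]$ of the modulus of the kernel is $O(\log(1/|s|))$ as $s\to0$ and $O(s^{-2})$ as $|s|\to\infty$.

The functional $\Lambda$ vanishes on imaginary constants, and its value on the function $\zeta$ is $\mu(W)X^2>0$. Let $\Lambda_s$ be its value on $1/(\zeta-is)$, $s\neq0$, and let $\alpha=\beta(W-is)$. Since $|W-is|=X/\sin\alpha$ and $Y-s=X\cot\alpha$,
\[
\Lambda_s=\frac\pi2-\alpha-\arg(-is)+\sin\alpha\cos\alpha+\mu(W)\sin^2\alpha.
\]
If $s<0$, then $\alpha<\beta(W)$, and
\[
\Lambda_s=\big[M(\beta(W))-M(\alpha)\big]\sin^2\alpha>0.
\]
If $s>0$, then $\Lambda_s>\pi-\alpha+\sin\alpha\cos\alpha$. The right side is strictly decreasing in $\alpha$ and vanishes at $\pi$, so it is positive. If, in addition, $s\leq Y+2X$, then $\cot\alpha\geq-2$, so $\alpha\leq\pi-\arctan\frac12$ and $\Lambda_s>\pi c_0$. Altogether,
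\[
\Lambda(q)\geq\int_{\R}\Lambda_s\,d\sigma(s)>c_0\int_0^{\max\{Y+2X,0\}}u_y(w_*+is)\,ds=c_0G.\qedhere
\]
\end{proof}

Theorem \ref{Th2}(c) is contained in the following slightly stronger statement.

\begin{theorem}\label{T4.1}
Let $(\psi_t)$ be the flow of $p:\Ha\to\Ha$, let $w_0\in\Ha$, and let $W(t)=\psi_t(w_0)-w_0$. Then both $Q_+(W(t))$ and $Q_+(\overline{W(t)})$ have positive derivative for $t>0$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{Lkey} with $w_*=w_0$ and $w=\psi_t(w_0)$. Since $u(w)=u(w_*)$, we obtain $m(w)+\mu(W(t))>0$. The vector $W'(t)$ is a positive multiple of $1+im(w)$, so the first assertion follows from \eqref{dQ}. The second follows by reflection.
\end{proof}

\section{Discrete orbits have bounded drift}\label{S5}

Let $F(w)=w+p(w)$, with $p:\Ha\to\Ha$. The function $u$ is no longer constant along the orbits of $F$. We show that, after a bounded correction, its variation is controlled by the decrease of the hyperbolic step. In this section and the next, $C$ denotes positive absolute constants, not always the same, and the constants in the $O$-notation are absolute.

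For $w\in\Ha$ define $\delta,\vartheta,r,\ell$ by
\[
\frac{p(w)}x=\delta e^{i\vartheta},\quad\delta>0,\quad|\vartheta|<\frac\pi2,\qquad r=\delta\cos\vartheta,\qquad \ell=\frac{\delta}{\sqrt{1+r}}.
\]
Then $\Re F(w)=(1+r)x$ and, by \eqref{sinh}, $\ell(w)=2\sinh\rho_{\Ha}(w,F(w))$. By the Schwarz-Pick lemma, $\ell(F(w))\leq\ell(w)$. Since $\delta^2\leq\ell^2(1+\delta)$,
\begin{equation}\label{ld}
\ell\leq\delta\leq2\ell\leq1/10\qquad\hbox{whenever }\ \ell\leq1/20.
\end{equation}
Let $\chi:\R\to(-1,+\infty)$ be the smooth inverse of $r\mapsto r/\sqrt{1+r}$, so that $r=\chi(\ell\cos\vartheta)$. The correction is
\[
\Theta(\ell,\vartheta)=\int_0^\vartheta\frac{d\varphi}{2+\chi(\ell\cos\varphi)},\qquad U(w)=u(w)+\Theta(\ell(w),\vartheta(w)).
\]
The function $\Theta$ is smooth on $[0,1]\times[-\pi/2,\pi/2]$, and $|\Theta|\leq\pi/4$ there.

\begin{lemma}\label{Lstep}
Suppose that $\ell(w)\leq1/20$, and let $\widehat w=F(w)$. Then
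\begin{equation}\label{crude}
|p(\widehat w)/p(w)-1|\leq2r(w),\qquad|u(\widehat w)-u(w)|\leq3r(w),
\end{equation}
and
\begin{equation}\label{fine}
|U(\widehat w)-U(w)|\leq C\,\big(\ell(w)-\ell(\widehat w)\big).
\end{equation}
\end{lemma}
\begin{proof}
Quantities with a hat are evaluated at $\widehat w$, and the others at $w$. Represent $p$ as in \eqref{herg}, and write $Z=w-is$ and $\widehat Z=\widehat w-is$. Set
\[
R(t)=\frac{p(w+tp(w))}{p(w)},\quad 0\leq t\leq1,
\]
so that
\begin{equation}\label{incr}
\widehat u-u=\Im\int_0^1\frac{dt}{R(t)},\qquad\widehat\vartheta-\vartheta=\arg R(1).
\end{equation}
For $\zeta\in[w,\widehat w]$, \eqref{ld} gives
\begin{equation}\label{comp}
\tfrac9{10}|Z|\leq|\zeta-is|\leq\tfrac{11}{10}|Z|.
\end{equation}
By \eqref{SP} and \eqref{herg2}, $|p'(\zeta)|\leq r(\zeta)\leq2r$ on this segment. Hence $|R(t)-1|\leq2r\leq1/5$, and \eqref{crude} follows. We prove \eqref{fine} in three steps, using the quantities
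\[
E=2x^2\int_{\R}\frac{d\sigma}{|Z|^4},\qquad K=2x\int_{\R}\frac{\Im Z}{|Z|^4}\,d\sigma.
\]

\medskip

{\bf Step 1:} Expansion of $R$.\\
From $\bar Z=2x-Z$ and $|Z|\geq x$ we obtain
\[
\frac1{Z^2}=\frac{2x\bar Z}{|Z|^4}-\frac1{|Z|^2},\qquad
\frac1{Z^3}=\frac{Z-4x+4x^2/Z}{|Z|^4}=\frac{i\,\Im Z+O(x)}{|Z|^4}.
\]
Differentiating \eqref{herg} and using \eqref{herg2} and \eqref{comp}, we find that, for $\zeta\in[w,\widehat w]$,
\[
p'(w)=r-E+iK,\qquad xp''(w)=iK+O(E),\qquad x^2p'''(\zeta)=O(E).
\]
The inequality $|p'(w)|\leq r$ gives $|K|\leq r$ and $E^2+K^2\leq2rE$. In particular,
\begin{equation}\label{quad}
|K|\,(E+|K|)\leq3\delta E.
\end{equation}
By Taylor's formula,
\[
R(t)=1+t(r-E+iK)+\tfrac12t^2\,\delta e^{i\vartheta}\,iK+O(\delta E),
\]
and therefore
\begin{equation}\label{R}
\Im R(t)=Kt\big(1+\tfrac12tr\big)+O(\delta E),\qquad R(t)=1+tr+O(E+|K|).
\end{equation}

\medskip

{\bf Step 2:} The increments of $u$ and $\vartheta$.\\
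Since $\Im(1/R)=-\Im R/|R|^2$, it follows from \eqref{incr}, \eqref{quad}, and \eqref{R} that
\[
\widehat u-u=-K\int_0^1\frac{t(1+tr/2)}{(1+tr)^2}\,dt+O(\delta E)=-\frac K{2(1+r)}+O(\delta E);
\]
the integrand is the derivative of $t^2/(2+2tr)$. In the same way,
\[
\widehat\vartheta-\vartheta=\arctan\frac{\Im R(1)}{\Re R(1)}=\frac{K(2+r)}{2(1+r)}+O(\delta E).
\]
Consequently,
\[
\widehat u-u+\frac{\widehat\vartheta-\vartheta}{2+r}=O(\delta E),\qquad(\widehat\vartheta-\vartheta)^2=O(\delta E).
\]
Since $\partial\Theta/\partial\vartheta=1/(2+r)$ at $(\ell,\vartheta)$, Taylor's formula for $\Theta$ yields
\begin{equation}\label{dU}
\widehat U-U=O(\delta E)+O(\ell-\widehat\ell\,).
\end{equation}

\medskip

{\bf Step 3:} The inequality $\delta E\leq4(\ell-\widehat\ell\,)$.\\
Consider the elements $a=1/Z$ and $b=-1/\overline{\widehat Z}$ of $L^2(\sigma)$, and let $A=1+\lambda$. Then
\[
1+r=A+\|a\|^2,\qquad1+\widehat r=A+\|b\|^2,
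\]
and
\[
R(1)=\frac{F(\widehat w)-F(w)}{\widehat w-w}=A+\langle a,b\rangle.
\]
Expanding, and then using the Cauchy-Schwarz inequality and \eqref{comp}, we get
\begin{align*}
(1+r)(1+\widehat r)-|R(1)|^2&=A\|a-b\|^2+\|a\|^2\|b\|^2-|\langle a,b\rangle|^2\\
&\geq\|a-b\|^2=\big|w+\overline{\widehat w}\big|^2\int_{\R}\frac{d\sigma}{|Z|^2|\widehat Z|^2}\geq2\Big(\frac{10}{11}\Big)^2E.
\end{align*}
Since $r,\widehat r\leq1/10$, it follows that
\[
1-\frac{\widehat\ell^{\,2}}{\ell^2}=1-\frac{|R(1)|^2}{(1+r)(1+\widehat r)}\geq2\Big(\frac{10}{11}\Big)^4E\geq E.
\]
Thus $\ell-\widehat\ell\geq\ell E/2\geq\delta E/4$. Together with \eqref{dU}, this proves \eqref{fine}.
\end{proof}

\begin{theorem}\label{Tdrift}
If $\ell(w_0)\leq1/20$ and $w_n=F^n(w_0)$, then
\[
|u(w_n)-u(w_0)|\leq C\min\Big\{1,\frac{x_n-x_0}{x_0}\Big\},\qquad n\geq0.
\]
\end{theorem}
\begin{proof}
Lemma \ref{Lstep} applies at each $w_j$. Summing \eqref{fine} gives $|U(w_n)-U(w_0)|\leq C\ell(w_0)$, and $|U-u|\leq\pi/4$ on the orbit. This is the first bound. The second follows by summing \eqref{crude}, since $r(w_j)\leq(x_{j+1}-x_j)/x_0$.
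\end{proof}

\section{The orthogonal speed of a self-map is eventually strictly increasing}\label{S6}

We keep the notation of Section \ref{S5} and let $w_n=F^n(w_0)$. The next two lemmas bound the slope $m(w_n)$ of the step $[w_n,w_{n+1}]$ from below.

\begin{lemma}\label{Lev}
For all sufficiently large $n$ with $y_n\geq0$, we have $m(w_n)+\mu(w_n)>0$.
\end{lemma}
\begin{proof}
We may assume that the set $J=\{n:y_n\geq0\}$ is infinite. Let $\omega$ be the limit in \eqref{pom}.

\medskip

{\bf Case 1:} $\Re\omega>0$.\\
Here $x_n\to+\infty$ and $m(w_n)\to k:=\Im\omega/\Re\omega$. By the Stolz-Ces\`aro theorem, $y_n/x_n\to k$. Hence $k\geq0$, and $m(w_n)+\mu(w_n)\to k+\mu(1+ik)>0$.

\medskip

{\bf Case 2:} $\Re\omega=0$ and $\omega\neq0$.\\
If $\Im\omega<0$, then $y_n\to-\infty$, which we have excluded. So $\Im\omega>0$, and $m(w_n)>0$ for large $n$.

\medskip

{\bf Case 3:} $\omega=0$.\\
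Now $\delta(w_n)\to0$. After discarding finitely many terms, we may assume that $\ell(w_0)\leq1/20$. By Theorem \ref{Tdrift}, the sequence $u(w_n)$ is bounded. Also, $x_n\to+\infty$. Otherwise $\sum r(w_n)$ would converge, $|p(w_n)|$ would stay away from $0$ by \eqref{crude}, and so would $\delta(w_n)=|p(w_n)|/x_n$.

We claim that
\begin{equation}\label{uinf}
\lim_{t\to+\infty}u(1+it)=+\infty.
\end{equation}
Suppose not. The harmonic functions $u(w+it)$ increase with $t$, so by Harnack's theorem they converge to a harmonic function. The limit does not depend on $y$, and so it has the form $A+Bx$. The function $V=A+Bx-u$ is positive, harmonic, and decreasing in $y$, and $V(1+it)\to0$ as $t\to+\infty$. By \eqref{herg2}, applied to a holomorphic function with real part $V$, we have $V(x)=o(x)$ as $x\to+\infty$. Hence
\[
0<V(w_n)\leq V(x_n)=o(x_n),\qquad n\in J.
\]
Since $u(w_n)$ is bounded, this forces $B=0$. Then $V(w_n)$ is bounded too, while \eqref{SP} gives
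\[
V(w_n)\geq x_n|\nabla V(w_n)|=x_n|h'(w_n)|=\frac1{\delta(w_n)}\to+\infty.
\]
This contradiction proves \eqref{uinf}.

For large $n\in J$, apply Lemma \ref{Lkey} with $w_*=1$ and $w=w_n$. We have $Y+2X\geq2(x_n-1)\to+\infty$, so $G\to+\infty$ by \eqref{uinf}. The right side of \eqref{key} is therefore eventually positive, and $m(w_n)+\mu(w_n-1)>0$. Finally, $\mu(w_n-1)\leq\mu(w_n)$ because $y_n\geq0$.
\end{proof}

\begin{lemma}\label{Lsmall}
There is an absolute constant $\varepsilon\in(0,1/20]$ such that, if $\ell(w_0)\leq\varepsilon$, $n\geq1$, and $y_n\geq y_0$, then $m(w_n)+\mu(w_n-w_0)>0$.
\end{lemma}
\begin{proof}
Suppose that the statement fails for some $\varepsilon\leq1/20$. We will bound $\varepsilon$ from below by a positive absolute constant. Among all counterexamples $(F,w_0,n)$ choose one with $n$ minimal. After conjugating by $w\mapsto x_0w+iy_0$, we may assume that $w_0=1$. Write $w_n=1+X+iY$, where $X>0$ and $Y\geq0$.

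Let $0<j<n$. If $y_j<0$, then $[w_j,w_n]$ has larger slope than $[w_0,w_n]$. Thus $\mu(w_n-w_j)<\mu(w_n-w_0)$, and $(F,w_j,n-j)$ is a shorter counterexample. So $y_j\geq0$, and minimality gives $m(w_j)>-\mu(w_j-w_0)\geq-\pi/2$. Summing over the steps between $w_j$ and $w_n$, we obtain
\begin{equation}\label{height}
0\leq y_j\leq Y+\tfrac\pi2X,\qquad1\leq j\leq n.
\end{equation}

Now let $j$ be the first index in $\{1,\dots,n\}$ with $x_j\geq2$, and let $j=n$ if there is none. Put $\xi=x_j-1$. Since $x_j\leq\frac{11}{10}x_{j-1}$,
\[
\min\{1,X\}\leq\xi\leq\min\{2,X\}.
\]
Apply Lemma \ref{Lkey} with $w_*=1$ and $w=w_n$. The left side of \eqref{key} is not positive, so Theorem \ref{Tdrift} gives
\begin{equation}\label{Gsmall}
G=\int_0^{Y+2X}u_y(1+is)\,ds\leq\frac{u(w_n)-u(1)}{c_0}\leq C\xi.
\end{equation}
Since $\pi/2+1/3<2$, it follows from \eqref{height} that $[y_j,y_j+\xi/3]\subset[0,Y+2X]$. Hence $u_y(1+is)\leq C$ for some $s\in[y_j,y_j+\xi/3]$. Let $I$ be the horizontal segment $[1+iy_j,w_j]$, which has length $\xi\leq2$. By Harnack's inequality for $u_y$, and by \eqref{SP} for $h'$,
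\begin{equation}\label{onI}
u_y\leq C\quad\hbox{and}\quad|h''|\leq C\qquad\hbox{on }I.
\end{equation}
Moreover, by Theorem \ref{Tdrift}, \eqref{height}, and \eqref{Gsmall},
\[
|u(w_j)-u(1+iy_j)|\leq|u(w_j)-u(1)|+G\leq C\xi.
\]
By the mean value theorem, $|u_x|\leq C$ at some point of $I$. In view of \eqref{onI}, $|h'|\leq C$ at that point, and hence on all of $I$. On the other hand, by \eqref{ld},
\[
|h'(w_j)|=\frac1{x_j\,\delta(w_j)}\geq\frac1{6\varepsilon}.
\]
None of the constants depends on $\varepsilon$, and so $\varepsilon\geq1/C$.
\end{proof}

The first three theorems of the Introduction now follow.

\begin{proof}[Proof of Theorem \ref{Th2}]
By Lemma \ref{Lev} and Lemma \ref{LQ}(a), $Q(w_{n+1})>Q(w_n)$ for all large $n$ with $y_n\geq0$. Reflection takes care of the indices with $y_n<0$. This proves (a). For (b), define $\varepsilon_0$ by $2\sinh\varepsilon_0=\varepsilon$, with $\varepsilon$ as in Lemma \ref{Lsmall}. That lemma, Lemma \ref{LQ}(a), and reflection give $Q(w_{n+1}-w_0)>Q(w_n-w_0)$ for $n\geq1$, and the case $n=0$ is trivial. Part (c) follows from Theorem \ref{T4.1}.
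\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
If (iii) holds, then Theorem \ref{Th2} and Lemma \ref{LQ}(b) give (i) and (ii) with strict monotonicity. Conversely, let $(\psi_t)$ be the semigroup of Lemma \ref{Lex}, and let $0<\xi<\xi'\leq\pi/2$. Condition (i), for $F=\psi_1$, gives
\[
N\big(\psi_{n_j(\xi)}(1)\big)\leq N\big(\psi_{n_j(\xi')}(1)\big)
\]
for large $j$. Condition (ii) gives the same inequality with $1$ subtracted from both points. In either case, dividing by $L_j$ and letting $j\to\infty$ yields (iii). The last assertion is Lemma \ref{LQ}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Let $w_n=(\tau+f^n(z))/(\tau-f^n(z))$. The geodesic $\gamma$ corresponds to a half-line $\{\Im w=b\}$, and $w_n-ib$ is an orbit of a non-elliptic self-map of $\Ha$. By Theorem \ref{Th3} with $\kappa=1$, the sequence $|w_n-ib|$ is eventually strictly increasing, and it tends to $+\infty$. This is the assertion about projections. Taking $b=0$ and using
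\[
\frac4{|f^n(z)-\tau|^2}=|w_n+1|^2=|w_n|^2+2x_n+1,
\]
we obtain the rest of (a). For (b), let $z=0$, so that $w_0=1$. By Theorem \ref{Th2}(b) and Lemma \ref{LQ}, $|w_n-1|$ is strictly increasing. Hence so is $|w_n|^2=|w_n-1|^2+2x_n-1$, and \eqref{vo} completes the proof.
\end{proof}

\section{The exact form of the domain monotonicity property}\label{S7}

In this section $T$ is either $[0,+\infty)$ or $\{0,1,2,\dots\}$. Accordingly, $(\phi_t)_{t\in T}$ and $(\widetilde\phi_t)_{t\in T}$ are either two non-elliptic semigroups in $\D$ or the iterates of two non-elliptic self-maps of $\D$. Their Denjoy-Wolff points are $\tau$ and $\widetilde\tau$.

\begin{theorem}\label{T7.1}
Let $\Phi$ be a holomorphic self-map of $\D$ such that $\Phi(0)=0$ and $\Phi\circ\phi_t=\widetilde\phi_t\circ\Phi$ for $t\in T$. Then, as $t\to\infty$ in $T$,
\[
v^o(t)-\widetilde v^o(t)\to\frac12\log|\Phi'(\tau)|\qquad\hbox{and}\qquad\frac{|\widetilde\phi_t(0)-\widetilde\tau|}{|\phi_t(0)-\tau|}\to|\Phi'(\tau)|.
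\]
Moreover, $|\Phi'(\tau)|\geq1$, with equality if and only if $\Phi$ is a rotation.
\end{theorem}

Theorem \ref{Th4} is the case $\Phi=\widetilde h^{-1}\circ h$, since this map is a rotation exactly when $\Omega=\widetilde\Omega$. For non-tangential orbits, Theorem \ref{T7.1} is a direct consequence of the Julia-Carath\'eodory theorem. To reach tangential orbits we combine monotonicity with a lower bound for harmonic measure. The proof of Theorem B in \cite{BK} rests on the same two ingredients; here they are applied to short subarcs of the orbit, so that no constant is lost.

\begin{proof}
Transfer the two families to $\Ha$, sending $0$ to $1$ and the respective Denjoy-Wolff points to $\infty$. Then $\Phi$ becomes a map $g:\Ha\to\Ha$ with $g(1)=1$. If $w(t)$, $t\in T$, is the orbit of $1$ under the first family, then $g(w(t))$ is its orbit under the second. By Theorem \ref{Th1} and its consequence Theorem A, $|g(w(t))|$ is eventually increasing on $T$.

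In the discrete case, extend $w$ to $[0,+\infty)$ by linear interpolation. Hyperbolic disks are convex in the Euclidean sense, so each point of $[w(n),w(n+1)]$ is within hyperbolic distance $\rho_{\Ha}(w(0),w(1))$ of both endpoints. In both cases $w$ is a simple curve, and $w(t)$ and $g(w(t))$ tend to $\infty$. By Lindel\"of's theorem, $\Phi$ has angular limit $\widetilde\tau$ at $\tau$. The Julia-Carath\'eodory theorem now gives
\[
c:=\inf_{\zeta\in\Ha}\frac{\Re g(\zeta)}{\Re\zeta}=\frac1{|\Phi'(\tau)|}.
\]
Write $g(\zeta)=c\zeta+q(\zeta)$. Then $\Re q\geq0$, and $q(R)=o(R)$ as $R\to+\infty$, by \eqref{herg2}. Since $q(1)=1-c$, we have $c\leq1$, with equality only if $q\equiv0$. This proves the last assertion. By \eqref{vo} and the identity $|\phi_t(0)-\tau|=2/|w(t)+1|$, it remains to show that
\begin{equation}\label{goal}
|g(w(t))|/|w(t)|\to c,\qquad t\to\infty,\quad t\in T.
\end{equation}

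This is clear if $q$ is constant. Otherwise $V=\Re\sqrt q$ is a positive harmonic function with $V^2\leq|q|\leq2V^2$, and so $V(R)=o(\sqrt R)$. Fix $\eta\in(0,1)$. For $t\in T$ put $R=|w(t)|$, and let $[t_-,t_+]$ be the largest interval containing $t$ on which $|w(s)-w(t)|\leq\eta R$. As $t\to\infty$ we have $t_-\to\infty$, so for large $t$ equality holds at both endpoints. The map $S(\zeta)=(\zeta-R)/(\zeta+R)$ takes $\Ha$ onto $\D$ and $R$ to $0$, and
\[
|S(w(t_\pm))-S(w(t))|=\frac{2R\,|w(t_\pm)-w(t)|}{|w(t_\pm)+R|\,|w(t)+R|}\geq\frac\eta3.
\]
By Lemma \ref{Lmin}, there are $s_-\in[t_-,t]$ and $s_+\in[t,t_+]$ such that
\[
V(w(s_\pm))\leq\frac{6\pi}\eta\,V(R)=o(\sqrt R).
\]
In the discrete case we replace $s_-$ by $\lceil s_-\rceil$ and $s_+$ by $\lfloor s_+\rfloor$. These numbers lie in the same intervals, and by Harnack's inequality the values of $V$ change by a bounded factor. Thus we may assume that $s_\pm\in T$, and
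\[
g(w(s_\pm))=c\,w(s_\pm)+o(R).
\]
Since $t_-\leq s_-\leq t\leq s_+$, the eventual monotonicity of $|g\circ w|$ on $T$ gives
\[
c(1-\eta)R-o(R)\leq|g(w(s_-))|\leq|g(w(t))|\leq|g(w(s_+))|\leq c(1+\eta)R+o(R).
\]
Dividing by $R$, and letting first $t\to\infty$ and then $\eta\to0$, we obtain \eqref{goal}.
\end{proof}

\end{document}
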